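# Katz's theory of set size: corrected and extended existence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz's thesis *Sets and Their Sizes* asserts that every infinite completion of the theory of size comparison in finite power sets has a model on 𝒫(ℕ) that respects eventual comparison of counting functions. His construction works only for quasi-selective ultrafilters, which need not exist. We give different constructions.

- If 𝔡 = 𝔯 = 𝔠, the theorem holds with every numerical predicate added to the language, and every free ultrafilter arises from 2^𝔠 models.
- If 𝔡 ≤ 𝔯, which includes every universe without P-points, it holds with a slightly weaker comparison axiom.
- Under Martin's Axiom it extends, with Cartesian products, to all infinite sets of size less than 𝔠.

We also answer the three open problems of the thesis, two of them in ZFC.

## 1. Background and results

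### 1.1 Setting

For A ⊆ ℕ = {0,1,…}, put c_A(n) = |A ∩ [0,n]| and A⁺ = {n+1 : n ∈ A}.

Katz's first-order language [K] has the Boolean operations, inclusion, and predicates for comparing and adding sizes. His theory **CS** consists of the sentences true in all finite power sets. A *standard model over X* has domain 𝒫(X) with the usual Boolean structure. CS says that size comparison ≤ is a total preorder, with strict part < and equivalence ≈. It also contains:

- **(Sub)** If A ⊊ B, then A < B.
- **(Dis)** If A ≈ A′, B ≈ B′ and A∩B = A′∩B′ = ∅, then A∪B ≈ A′∪B′.
- **(Rep)** If A < B, then A ≈ A′ for some A′ ⊊ B.

An *outpacing model* is a standard model over ℕ that satisfies:

- **(Out)** If c_A(n) < c_B(n) for all large n, then A < B.

For such a model 𝔄, put F(𝔄) = {A : A⁺ < A}.

Katz suggests [K, Ch. 3] that there may be a hierarchy of stronger theories, beginning with multiplication of sizes. We treat all numerical extensions at once. For **every** relation R ⊆ ℕᵏ, add a predicate whose meaning in a finite power set is R(|x₁|,…,|x_k|). Let **CS\*** be the theory of finite power sets in this language.

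For a free ultrafilter U on ℕ, let T\*_U be the set of sentences true in 𝒫([0,n]) for U-almost all n. Let T_U be its restriction to Katz's language. The infinite completions of CS\* and CS are exactly the theories T\*_U and T_U. Indeed, for an infinite completion T, the sets {n : 𝒫([0,n]) ⊨ φ} with φ ∈ T are infinite and closed under finite intersections.

As usual, 𝔠 = 2^ℵ₀, and 𝔡 is the least size of a dominating family in ℕ^ℕ. The cardinal 𝔯 is the least size of a family of infinite subsets of ℕ that no single set splits. Both 𝔟 and cov(meagre) are at most min(𝔡,𝔯); see [Bl].

### 1.2 Previous results

Katz's main existence theorem [K, 6.2.12] states that every infinite completion of CS has an outpacing model. His proof uses the structures 𝔄_U in which A ≤ B means {n : c_A(n) ≤ c_B(n)} ∈ U. It rests on the claim [K, 6.2.5(d)] that 𝔄_U satisfies (Rep) for every free U. **That claim is false.**

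*Counterexample.* Let d : ℕ → {1,2,…} start at 1, move by steps ±1, and take every value infinitely often. Put A = {n ≥ 1 : d(n) < d(n−1)} and B = ℕ∖A. Then c_B − c_A = d.

A set on which d is nondecreasing has infinite intersection with at most one fibre of d. So finitely many such sets cannot cover ℕ, and some free ultrafilter U contains none of them.

In 𝔄_U we have A < B. If A′ ⊆ B and c_{A′} = c_A on a set Z ∈ U, then d = c_{B∖A′} on Z. Thus d is nondecreasing on Z, a contradiction. ∎

The best valid existence results I know come from the theory of numerosities.

- Benci and Di Nasso [BD] obtained hypernatural sizes for countable labelled sets from a selective ultrafilter.
- Blass, Di Nasso and Forti [BDF], extending Di Nasso [D], obtained (Rep) and the product rule for all subsets of the spaces ℕᵏ from a *quasi-selective* ultrafilter. They showed that such ultrafilters are P-points. They also showed that U is quasi-selective exactly when every f : ℕ → ℕ with steps in {−1,0,1} agrees modulo U with a nondecreasing function [BDF, §1]. With the computation above, this gives: 𝔄_U satisfies (Rep) exactly when U is quasi-selective.
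- Forti [F] treats uncountable sets, with a weaker principle in which the smaller set is extended to a superset. He calls the extension of (Rep) to uncountable sets the main open question of the area.

Selective ultrafilters exist if cov(meagre) = 𝔠 [C]. By a theorem of Shelah, it is consistent that there are no P-points [W]. In that case **none** of Katz's structures is a model of CS. His axiomatization and decidability theorems are unaffected, and we do not use them.

### 1.3 New results

**Theorem A.** Assume 𝔡 = 𝔯 = 𝔠. For every free ultrafilter U there are 2^𝔠 outpacing models 𝔄 of T\*_U, with pairwise different size orderings, such that F(𝔄) = U. In particular, every infinite completion of CS\* has an outpacing model.

The ultrapower construction reaches only quasi-selective U and gives one model for each. So Theorem A goes beyond it even under CH. The hypothesis follows from cov(meagre) = 𝔠. It also follows from 𝔟 = 𝔠, so it holds in Laver's model, where there are no selective ultrafilters [M].

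**Theorem B.** Assume 𝔡 ≤ 𝔯. Every infinite completion of CS has a standard model over ℕ in which A < B whenever c_B(n) − c_A(n) → +∞.

If 𝔯 < 𝔡, then some free ultrafilter is generated by fewer than 𝔡 sets [A], and such an ultrafilter is a P-point [Ke]. Hence Theorem B applies in every universe without P-points. Standard models of CS that agree with asymptotic density therefore do not require P-points.

**Theorem C.** Assume Martin's Axiom. Let X ⊇ ℕ with |X| < 𝔠, and let T be an infinite completion of CS. There is a map ν from the subsets of the spaces Xᵏ (k ≥ 1) to an ultrapower of ℕ such that:

1. ν is finitely additive, points have size 1, and ν(A×B) = ν(A)ν(B);
2. every hypernatural g ≤ ν(B) equals ν(W) for some W ⊆ B;
3. ν makes 𝒫(X) a standard model of CS\* ∪ T, and (Out) holds for subsets of ℕ.

For any given X, the hypothesis holds in a cardinal-preserving forcing extension. So (Rep), together with the product rule, is consistent for sets of any prescribed uncountable cardinality.

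Finally, Katz leaves three problems open [K, §§6.2, 6.3.1].

1. Is F(𝔄) always a free ultrafilter?
2. Does F(𝔄) determine 𝔄?
3. (The Convexity Problem.) Is there an outpacing model in which every set of the same size as a set of density r has density r?

Theorem A answers the second negatively under its hypothesis. The other two are settled in ZFC.

**Theorem D.** Let 𝔄 be a total preorder on 𝒫(ℕ) satisfying (Sub), (Dis) and (Rep).

1. Every set with density strictly between 0 and 1 has the same size as a set with no density.
2. If 𝔄 satisfies (Out), then F(𝔄) is a free ultrafilter.

## 2. Two lemmas

Let **Z** be (ℤ,0,1,+,<), possibly with further relations and functions, and let G be elementarily equivalent to **Z**. Call ν : 𝒫(X) → G *full* if it is finitely additive, singletons have value 1, and

$$\{\nu(W):W\subseteq B\}=\{g\in G:0\le g\le \nu(B)\}\qquad\text{for all }B\subseteq X.$$

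A full map induces a standard structure. The predicate for a **Z**-definable relation R holds of A₁,…,A_k when G ⊨ R(ν(A₁),…,ν(A_k)).

The first lemma is the classical Venn-diagram quantifier elimination; compare [FV].

**Lemma 1.** For each sentence φ there is a formula φ^♯(y) in the language of **Z** such that, for all X, G and full ν, the induced structure satisfies φ if and only if G ⊨ φ^♯(ν(X)).

*Proof.* By induction, we translate each formula about A₁,…,A_k into a formula about the values of their 2ᵏ Venn cells C. Every Boolean term is a union of cells, and a cell is empty exactly when its value is 0. This handles atomic formulas. Connectives are immediate.

For the quantifier ∃Y, fullness says that the lists (ν(C∩Y))_C are exactly the lists (y_C) in G with 0 ≤ y_C ≤ ν(C). Also ν(C∖Y) = ν(C) − y_C. So ∃Y becomes quantification over the y_C. ∎

Ordinary counting on a finite set is full, with G = **Z**. Hence 𝒫([0,n]) ⊨ φ if and only if **Z** ⊨ φ^♯(n+1). This gives two criteria for a full map ν.

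- **(T1)** Suppose **Z** has all relations and functions, and ν(X) − 1 lies in the interpretation of every S ∈ U. Then ν induces a model of T\*_U.
- **(T2)** Suppose **Z** has no extra structure, ν(X) is infinite, and ν(X) ≡ lim_U((n+1) mod q) (mod q) for all q ≥ 1. Then ν induces a model of T_U.

For (T2) we use Presburger's theorem: for large y, the truth of φ^♯(y) depends only on y modulo a fixed integer.

The second lemma is a form of the block-splitting argument of Kamburelis and Węglorz [KW].

**Lemma 2.** Let 𝒯 be a family of fewer than min(𝔡,𝔯) functions ℕ → ℕ. There are integers 0 = a₀ < a₁ < ⋯ and pairwise disjoint sets S₀, S₁, … ⊆ ℕ such that, for all t ∈ 𝒯 and all k,

$$t(a_i)<a_{i+1}\quad\text{for infinitely many } i\in S_k.$$

We may require a_{i+1} to exceed any prescribed function of i and a_i.

*Proof.* By enlarging each t, assume that it is nondecreasing and t(a) ≥ a. Write tⁱ for its i-th iterate. Since |𝒯| < 𝔡, there is f such that, for each t, f(i) > tⁱ(i) infinitely often. Choose the a_i with the required growth and with a_i ≥ f(i) for i ≥ 1.

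Each set Y_t = {i : t(a_i) < a_{i+1}} is infinite. Otherwise, for some i₀ and all large i, we would have a_i ≤ t^{i−i₀}(a_{i₀}) ≤ tⁱ(i).

Since |𝒯| < 𝔯, some S₀ splits every Y_t. Next choose S₁ ⊆ ℕ∖S₀ splitting every Y_t∖S₀, and continue. ∎

**Notation.** Let L be the additive group of sequences F : ℕ → ℤ with bounded increments F(n+1) − F(n). Let Bd be its subgroup of bounded sequences. For F ∈ L and q ≥ 1, we have ⌊F/q⌋ ∈ L and F − q⌊F/q⌋ ∈ Bd. So L/Bd is a vector space over ℚ.

## 3. Proof of Theorem A

We evaluate bounded sequences along U. Unbounded sequences are constrained only by order and by congruences, which leaves enough freedom to satisfy (Rep).

Let \*ℤ be a 𝔠⁺-saturated elementary extension of ℤ with all relations and functions. Write x ≪ y if y − x is positive and infinite. For F, H ∈ L, write F ≺ H if H − F is bounded below and unbounded above. This is a strict partial order, and it depends only on classes modulo Bd. Put r_q(F) = lim_U (F mod q).

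An *approximation* (E,ν) consists of a subgroup Bd ⊆ E ⊆ L, closed under all maps F ↦ ⌊F/q⌋, and an additive map ν : E → \*ℤ such that:

- ν(F) = lim_U F for F ∈ Bd;
- F ≺ H implies ν(F) ≪ ν(H), for F, H ∈ E.

It is *small* if |E/Bd| < 𝔠. Two facts hold for every H ∈ E:

$$\nu(H)\equiv r_q(H)\pmod q; \tag{1}$$

$$\text{if } 0\ll\nu(H),\text{ then } H \text{ is unbounded above.} \tag{2}$$

For (1), write H = q⌊H/q⌋ + (H mod q). For (2), a sequence that is bounded above is either bounded or ≺ 0.

Call g ∈ \*ℤ *admissible* for F ∈ L∖E if g ≡ r_q(F) (mod q) for all q ≥ 1 and, for all H ∈ E,

$$H\prec F\ \Rightarrow\ \nu(H)\ll g,\qquad\qquad F\prec H\ \Rightarrow\ g\ll\nu(H).$$

**Lemma 3.** Every F ∈ L∖E has an admissible value. For each admissible g there is an approximation (E′,ν′) extending (E,ν), with ν′(F) = g and |E′/Bd| ≤ |E/Bd| + ℵ₀.

*Proof.* If H₁ ≺ F ≺ H₂ with H₁, H₂ ∈ E, then ν(H₁) ≪ ν(H₂). Any finitely many of the congruences follow from a single one. So the conditions on g are finitely satisfiable, and saturation gives g.

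Let E′ consist of those P ∈ L for which qP = aF + H for some q ≥ 1, a ∈ ℤ and H ∈ E. It is a group, it is closed under the floor maps, and it satisfies the cardinality bound. Put

$$\nu'(P)=\frac{ag+\nu(H)}{q}.$$

No nonzero multiple of F lies in E, so ν′ is well defined, additive, and extends ν. Its values lie in \*ℤ, because (1) gives ag + ν(H) ≡ r_q(qP) = 0 (mod q).

It remains to show that 0 ≺ P implies 0 ≪ ν′(P). This is clear if a = 0. If a > 0, put H′ = ⌊−H/a⌋. Then aH′ + H is bounded, so H′ ≺ F and ν(H′) ≪ g. The number ag + ν(H) differs by a finite amount from a(g − ν(H′)), so it is positive and infinite. If a < 0, argue in the same way using F ≺ ⌊H/|a|⌋. ∎

**Lemma 4.** Assume 𝔡 = 𝔯 = 𝔠. Let (E,ν) be small, let c_B ∈ E, and let 0 ≪ g ≪ ν(c_B). There is W ⊆ B such that c_W ∉ E and g is admissible for c_W. Moreover, every g′ with 0 ≪ g′ ≪ ν(c_B) that is congruent to g modulo all q ≥ 1 is admissible for c_W.

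*Proof.* By (2), B is infinite. Choose representatives H modulo Bd for the members of E that are unbounded above. For each, let t_H(a) be the least n ≥ a with H(n) ≥ 3a. Apply Lemma 2 to these functions. Arrange that I_i = [a_i, a_{i+1}) contains at least i! points of B, and that a_i ≥ i! for i ≥ 1.

The sets O_k = ⋃_{i∈S_k} I_i, for k = 0, 1, are disjoint. After exchanging S₀ and S₁ if necessary, O₀ ∉ U.

Define W ⊆ B∩O₀ by recursion on i ∈ S₀. Obtain W∩I_i by deleting fewer than i! points from B∩I_i, so that

$$|W\cap[0,a_{i+1})|\equiv g\pmod{i!}.$$

For large n ∉ O₀, the value c_W(n) is the left side of this congruence for the last i ∈ S₀ with a_{i+1} ≤ n. This i tends to infinity with n. Hence r_q(c_W) ≡ g (mod q) for all q.

*Claim.* If H ∈ E is unbounded above, then so are H − c_W and H − c_{B∖W}.

We may assume that H is one of the representatives. Suppose that i ≥ 1 and n = t_H(a_i) < a_{i+1}. Then n ∈ I_i and H(n) ≥ 3a_i.

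- If i ∈ S₁, then c_W(n) ≤ a_i.
- If i ∈ S₀, then c_{B∖W}(n) ≤ a_i + i! ≤ 2a_i.

Each case occurs infinitely often, which proves the claim.

Taking H = c_B shows that c_W is unbounded. If c_W were in E, taking H = c_W would show that 0 is unbounded. So c_W ∉ E.

Now let g′ be as in the statement, and let H ∈ E. If ν(H) ≪ g′ fails, then 0 ≪ ν(H). By (2) and the claim, H − c_W is unbounded above, so H ≺ c_W fails.

If g′ ≪ ν(H) fails, then 0 ≪ ν(c_B − H). By (2) and the claim,

$$(c_B-H)-c_{B\setminus W}=c_W-H$$

is unbounded above, so c_W ≺ H fails. Thus g′ is admissible. ∎

**The construction.** Write ν(A) for ν(c_A). By saturation, choose m lying in \*S for every S ∈ U. Start from the approximation (Bd, lim_U). The value m+1 is admissible for c_ℕ, so Lemma 3 lets us put ν(ℕ) = m+1.

List in order type 𝔠 all tuples (B, f, A₁,…,A_k), where B, A₁,…,A_k ⊆ ℕ and f : ℤᵏ → ℤ. At the stage for such a tuple, first use Lemma 3 to define ν on these sets. Put

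$$g={}^*\!f(\nu(A_1),\dots,\nu(A_k)).$$

If 0 ≤ g ≤ ν(B), arrange that ν(W) = g for some W ⊆ B. If g or ν(B) − g is finite, a finite or cofinite subset of B already has this value. Otherwise use Lemmas 4 and 3.

Take unions at limit stages. At stage ξ < 𝔠 we have |E/Bd| ≤ |ξ| + ℵ₀, so the approximation is small.

**Verification.** The final ν is defined on 𝒫(ℕ) and is finitely additive. It counts finite sets correctly and gives infinite sets positive infinite values.

Let G be the set of all numbers \*f(ν(A₁),…,ν(A_k)). It is closed under all standard functions, so it is an elementary substructure of \*ℤ. By construction, ν : 𝒫(ℕ) → G is full. By (T1), it induces a model 𝔄 of T\*_U.

Suppose c_B − c_A ≥ 1 eventually. If this difference is bounded, its value is its U-limit, which is at least 1. Otherwise c_A ≺ c_B. In both cases ν(A) < ν(B), so (Out) holds.

The sequence c_A − c_{A⁺} is the indicator function of A. So ν(A) − ν(A⁺) is 1 when A ∈ U and 0 otherwise. Hence F(𝔄) = U.

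**The number of models.** Choose g₀ and g₁, divisible by every standard q ≥ 1, with

$$0\ll g_0\ll \lfloor m/2\rfloor\ll g_1\ll m.$$

Given z : 𝔠 → {0,1}, add one step at each stage ξ. Take W from Lemma 4 for B = ℕ and g = g₀, and assign it the value g_{z(ξ)}. Make all choices of sets and of other values using fixed well-orderings.

If z and z′ first differ at ξ, the two constructions choose the same W at that stage. One of the resulting models has W < ℕ∖W and the other has ℕ∖W < W. This gives 2^𝔠 different size orderings. ∎

## 4. Proof of Theorem B

When 𝔡 < 𝔠, Lemma 2 no longer supports a recursion of length 𝔠. Instead we choose all the required subsets in advance, and then solve for their sizes simultaneously. We use two classical theorems.

- **Poincaré–Miranda** [Mi]. Let Φ : [0,1]ᵏ → ℝᵏ be continuous. If Φ_j ≤ 0 on the face t_j = 0 and Φ_j ≥ 0 on the face t_j = 1 for every j, then Φ has a zero.
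- **Nöbeling** [N; Fu, §97]. Let 𝒜 ⊆ ℬ be algebras of subsets of a set. The group generated by the indicator functions of ℬ, modulo the group generated by those of 𝒜, is free abelian.

### Step 1. Independent sets with long constant stretches

**Lemma 5.** Assume 𝔡 ≤ 𝔯. Let p_j : ℕ → ℕ (j ∈ J, |J| ≤ 𝔠) be nondecreasing and unbounded. There are sets O_j ⊆ ℕ with the following property. For each finite J₀ ⊆ J and each σ : J₀ → {0,1}, there are infinitely many n such that, for all j ∈ J₀,

$$[p_j(n),n]\subseteq O_j\ \text{ if }\sigma(j)=1,\qquad [p_j(n),n]\cap O_j=\varnothing\ \text{ if }\sigma(j)=0.$$

*Proof.* Take a dominating family of increasing functions f_α (α < 𝔡). Put q_α(n) = max{k ≤ n : f_α(k) ≤ n}, or 0 if there is no such k. Each q_α is nondecreasing and unbounded. For each j, choose α(j) so that f_{α(j)} eventually dominates k ↦ min{n : p_j(n) ≥ k}. Then q_{α(j)} ≤ p_j eventually.

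We recursively choose h_α : ℕ → ℕ so that the sets

$$D_{\alpha,k}=\{n: h_\alpha \text{ is constantly } k \text{ on } [q_\alpha(n),n]\}$$

are independent, meaning that every finite intersection of them with distinct indices α is infinite.

At stage α there are fewer than 𝔡 such intersections S from earlier stages, counting ℕ as the empty intersection. Let t_S(a) be the least n ∈ S with q_α(n) ≥ a, and apply Lemma 2 to these functions. Put h_α = k on [a_i, a_{i+1}) for i ∈ S_k, and h_α = 0 elsewhere.

If i ∈ S_k and n = t_S(a_i) < a_{i+1}, then [q_α(n),n] ⊆ [a_i, a_{i+1}), so n ∈ S ∩ D_{α,k}. Thus independence is preserved.

Take an independent family (Y_j)_{j∈J} of subsets of ℕ, and put O_j = h_{α(j)}⁻¹(Y_j). Let J₀ and σ be given. For each α in the finite set α(J₀), choose k_α such that, for all j ∈ J₀ with α(j) = α, we have k_α ∈ Y_j exactly when σ(j) = 1. All large n in ⋂_α D_{α,k_α} are as required. ∎

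### Step 2. Solving for the sizes

Let J be the set of triples j = (F,A,B), where F ∈ L and A, B ⊆ ℕ are infinite. Apply Lemma 5 with p_j = ⌊min(c_A,c_B)/2⌋, and put W_j = B ∩ O_j. For an additive map λ on L, consider the equations

$$\lambda(c_{W_j})=\min\Big\{\max\big(\lambda(F),\lambda(c_A)\big),\ \tfrac12\lambda(c_B)\Big\},\qquad j=(F,A,B). \tag{3}$$

Fix a finite J₀ ⊆ J and M ∈ ℕ. For each σ : J₀ → {0,1}, choose n_σ ≥ M as in Lemma 5. For j = (F,A,B) ∈ J₀ we have

$$c_{W_j}(n_\sigma)\ge \tfrac12c_B(n_\sigma)\quad\text{if }\sigma(j)=1,$$

$$c_{W_j}(n_\sigma)\le \tfrac12\min\big(c_A(n_\sigma),c_B(n_\sigma)\big)\quad\text{if }\sigma(j)=0.$$

For t ∈ [0,1]^{J₀}, define the average

$$\lambda_t(P)=\sum_\sigma\Big(\prod_{\sigma(j)=1}t_j\prod_{\sigma(j)=0}(1-t_j)\Big)P(n_\sigma).$$

Let Φ_j(t) be the left side of (3) minus the right side, for λ = λ_t. On the face t_j = 1, only those σ with σ(j) = 1 contribute, so Φ_j ≥ 0. Likewise Φ_j ≤ 0 on the face t_j = 0. By Poincaré–Miranda, some λ_t satisfies (3) for all j ∈ J₀.

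Take an ultraproduct of these solutions, using an ultrafilter on the directed set of pairs (J₀,M) that contains all final segments. We obtain an additive map λ from L into an ultrapower \*ℝ. It satisfies (3) for every j, it has λ(1) = 1, and λ(P) ≥ 0 whenever P is eventually nonnegative.

Put

$$\Omega=\{x\in{}^*\mathbb R: |x|\le\lambda(c_A)\text{ for every infinite }A\}.$$

Every infinite A has an infinite subset A′ with 2c_{A′} ≤ c_A. It follows that Ω is a convex subgroup and that λ(c_A) ∉ Ω for infinite A. Also λ(Bd) ⊆ Ω.

Let μ be λ followed by the quotient map onto the ordered group \*ℝ/Ω, and put Δ = μ(L). The group Δ is divisible, because L/Bd is. We have μ(c_A) > 0 for infinite A and μ(c_A) = 0 for finite A. If F → +∞, then F ≥ c_A eventually for some infinite A, so μ(F) > 0.

We claim:

$$\text{if } x\in\Delta \text{ and } 0<x<\mu(c_B),\text{ then }\mu(c_W)=x\text{ for some } W\subseteq B. \tag{4}$$

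By taking complements in B, we may assume 2x ≤ μ(c_B). Write x = μ(F). Since λ(F) is positive and lies outside Ω, there is an infinite A with λ(F) > λ(c_A). For j = (F,A,B), equation (3) gives λ(c_{W_j}) = min(λ(F), λ(c_B)/2). Hence μ(c_{W_j}) = x.

### Step 3. Restoring finite sizes

Fix the desired completion T_U. Let K = ker μ, and let L₀ ⊆ L consist of the sequences with eventually periodic increments.

Each F ∈ L₀ has the form rn + O(1) with r rational, and μ(F) = 0 only if r = 0. So K ∩ L₀ is the group of eventually periodic sequences.

The map F ↦ (F(0), F(1)−F(0), F(2)−F(1), …) identifies L with the group of bounded integer sequences, and L₀ with the eventually periodic ones. By Nöbeling's theorem, L/L₀ is free. Its subgroup K/(K∩L₀) is therefore free, so K∩L₀ is a direct summand of K. Hence lim_U on K∩L₀ extends to a homomorphism τ : K → ℤ.

Put G = L/ker τ. Declare the class of F positive if μ(F) > 0, or if μ(F) = 0 and τ(F) > 0. Then G is an ordered group with convex subgroup K/ker τ ≅ ℤ and divisible quotient Δ. By Presburger's theorem, G is elementarily equivalent to (ℤ,0,1,+,<).

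Let ν(A) be the class of c_A. This map is finitely additive and nonnegative, and it counts finite sets correctly.

To check fullness, let 0 ≤ g ≤ ν(B). If g or ν(B) − g is finite, use a finite or cofinite subset of B. Otherwise (4) gives W ⊆ B with g − ν(W) ∈ ℤ. Both W and B∖W are infinite, so a finite modification of W inside B has value exactly g.

Finally, c_ℕ = q⌊c_ℕ/q⌋ + (c_ℕ mod q), and the last term is periodic. So ν(ℕ) satisfies the congruences in (T2), and ν induces a model of T_U. If c_B − c_A → +∞, then μ(c_B − c_A) > 0, so A < B. ∎

## 5. Proof of Theorem C

We count along finite subsets of X, as is usual for numerosities [F]. The ultrafilter is built by adapting Booth's construction of selective ultrafilters [Bo].

Let I be the set of finite s ⊆ X such that s∩ℕ is a nonempty initial segment of ℕ. For B ⊆ Xᵏ, put B_s = B ∩ sᵏ. Start with the filter on I generated by the sets

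$$\{s\in I: t\subseteq s\text{ and }\mathcal P(s)\models\varphi\},\qquad t\subseteq X\text{ finite},\ \varphi\in T.$$

This family is closed under finite intersections. Its members are nonempty, because φ holds in arbitrarily large finite power sets and the sets s ⊇ t in I have all sufficiently large finite cardinalities.

Martin's Axiom gives 2^{|X|} = 𝔠. So we can list in order type 𝔠 all pairs (B,f), where B is a subset of some Xᵏ and f : I → ℕ satisfies f(s) ≤ |B_s|. At stage ξ we have a filter ℱ with a base of size at most |X| + |ξ| < 𝔠. We add one generator so that, for some W ⊆ B, the new filter contains {s : |W_s| = f(s)}. We take unions at limit stages.

*Case 1: for some l ∈ ℕ, one of the sets {s : f(s) = l} and {s : |B_s| − f(s) = l} meets every member of ℱ.*

Add that set. Let W be an l-element subset of B in the first case, and the complement in B of such a subset in the second. This works because the filter contains {s : t ⊆ s} for every finite t.

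*Case 2: otherwise.*

Then {s : l ≤ f(s) ≤ |B_s| − l} ∈ ℱ for every l. Consider the ccc poset of finite partial functions p : B → {0,1}. For each Z in the base of ℱ, let D_Z consist of those p for which there is s ∈ Z such that B_s ⊆ dom p and p takes the value 1 exactly f(s) times on B_s.

Each D_Z is dense. Given p with |dom p| = l, choose s ∈ Z with l ≤ f(s) ≤ |B_s| − l, and extend p over B_s to obtain the required count.

By Martin's Axiom, some filter on the poset meets every D_Z. Let W be the set of points to which it assigns 1. Then {s : |W_s| = f(s)} meets every member of ℱ, and we add it.

Extend the final filter to an ultrafilter 𝒟. Let ν(A) be the class of s ↦ |A_s| in ℕ^I/𝒟. Assertion 1 follows from finite counting. Assertion 2 holds by construction.

Thus ν is full on 𝒫(X), with G = ℤ^I/𝒟. By Lemma 1 and Łoś's theorem, a sentence holds in 𝒫(X) exactly when it holds in 𝒫(s) for 𝒟-almost all s. So 𝒫(X) satisfies CS\* ∪ T.

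For A ⊆ ℕ we have |A_s| = c_A(max(s∩ℕ)), and max(s∩ℕ) tends to infinity along 𝒟. This gives (Out). ∎

## 6. Proof of Theorem D

**Part 1.** Let A have density r, where 0 < r < 1. Put

$$D=\bigcup_{i\text{ odd}}[\,i!,(i+1)!\,),\qquad P=A\cap D,\qquad Q=\mathbb N\setminus(A\cup D).$$

The set D has lower density 0 and upper density 1.

Suppose P ≤ Q. By (Rep), or trivially if P ≈ Q, there is Q′ ⊆ Q with Q′ ≈ P. By (Dis), the set A′ = (A∖P) ∪ Q′ has the same size as A. It misses D, so its lower density is 0. It contains A∖D, so its upper density is at least r.

Suppose instead Q < P. Choose P′ ⊆ P with P′ ≈ Q. Then A′ = (A∖P′) ∪ Q has the same size as A. It contains ℕ∖D, so its upper density is 1. Since A′∩D ⊆ A, its lower density is at most r.

In both cases A′ has no density.

**Part 2.** First note:

$$\text{if } c_A\le c_B\text{ eventually, then } A\le B. \tag{5}$$

Otherwise (Rep) gives A′ ⊊ A with A′ ≈ B. Then c_{A′} < c_B eventually, contradicting (Out).

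By (5), A⁺ ≤ A ≤ A⁺∪{0}. Suppose A < A⁺∪{0}. Then A ≈ Y for some Y ⊊ A⁺∪{0}. We have c_Y ≤ c_{A⁺} eventually, so A ≈ A⁺ by (5). Thus exactly one of the following holds:

- A ≈ A⁺, in which case put e(A) = 0;
- A ≈ A⁺∪{0}, in which case put e(A) = 1.

Then F(𝔄) = {A : e(A) = 1}. Clearly e(ℕ) = 1, and e vanishes on finite sets by (5).

Let A and B be disjoint. If e(A) = e(B) = 1, then B⁺ ≈ B′ for some B′ ⊊ B. By (Dis) and (Sub),

$$(A\cup B)^+\cup\{0\}\approx A\cup B'<A\cup B,$$

contradicting (5). In all other cases, (Dis) gives e(A∪B) = e(A) + e(B).

So e is a finitely additive {0,1}-valued probability measure that vanishes on finite sets. Hence F(𝔄) is a free ultrafilter. ∎

## 7. What remains open

The existence theorems here use hypotheses beyond ZFC. I do not know whether ZFC alone proves that an outpacing model exists. By Theorem B, a universe with no standard model of CS over ℕ must satisfy 𝔯 < 𝔡. Theorem C does not cover the real line, and it does not assert that size refines cardinality.
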